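\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}{Question}

\newcommand{\dlat}{\,\mathrm{d}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Def}{\mathcal{D}}

\begin{document}

\title[Isoperimetry of Higher-Order Radial Mean Bodies]{Isoperimetry of Higher-Order Radial Mean Bodies via a Rearrangement Inequality for Slabs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A40; Secondary 26D15, 46E35}
\keywords{Radial mean bodies, higher-order covariogram, Steiner symmetrization, affine fractional Sobolev inequality}

\begin{abstract}
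The $m$th-order radial mean bodies $R^m_pK\subset\mathbb R^{nm}$, $p>-1$, of a convex body $K\subset\mathbb R^n$ connect its higher-order polar projection body to Schneider's difference body. We prove that, in every dimension $n\geq2$ and for every order $m$, ellipsoids are the only maximizers of the volume of $R_p^mK$ among convex bodies of given volume, provided that $p<nm$ and either $p\leq \frac{2n}{m+1}$ or $\frac{nm}{p}$ is an integer. The theorem contains the inequality of Haddad and Ludwig for $m=1$, $-1<p<n$, and yields the higher-order Petty projection inequality in the limit $p\to-1$. The main tool is a rearrangement inequality for nonlinear functions of superpositions of polytopes with fixed facet normals.

For negative $p$ no convexity is needed, and we obtain a higher-order affine fractional P\'olya--Szeg\H{o} principle and a sharp Sobolev inequality with all its extremals. We also prove the analogue of Schneider's conjecture for R\'enyi entropies of order $q>1$, when $q$ is an integer or $q\geq\binom{m+1}2$. The conjecture itself is the case $q=0$ and is not settled here.
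\end{abstract}

\maketitle

\section{Introduction}
Throughout, $n\geq2$ and $m\geq1$ are integers, $\vol_k$ is Lebesgue measure in dimension $k$, and $o$ is the origin. A convex body is a compact convex set with interior points. If $E\subset\R^n$ has finite volume, $E^*$ is the centered Euclidean ball of the same volume. We write the points of $\R^{nm}$ as $x=(x_1,\dots,x_m)$ with $x_i\in\R^n$, and we set $x_0=o$. The \textit{$m$th-order covariogram} of $E$ is
\[
g_E(x)=\vol_n\Big(\bigcap_{i=0}^m(E+x_i)\Big),\qquad x\in\R^{nm}.
\]
Its integral is $\vol_n(E)^{m+1}$. R. Schneider \cite{Sch70} introduced it for a convex body $K$, in which case it is log-concave and its support is the \textit{$m$th-order difference body} $D^mK$. He conjectured that, for $n\geq3$ and $m\geq2$, ellipsoids minimize $\vol_{nm}(D^mK)$ among convex bodies of given volume. In other words, ellipsoids should have the most concentrated covariograms.

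Our first result establishes this when concentration is measured by an $L^q$ norm. We call an exponent $q>1$ \textit{admissible} if it is an integer or if $q\geq\binom{m+1}{2}$.

\begin{thm}
\label{t:cov}
Let $K\subset\R^n$ be a convex body and let $q$ be admissible. Then
\[
\int_{\R^{nm}}g_K(x)^q\dlat x\leq\int_{\R^{nm}}g_{K^*}(x)^q\dlat x,
\]
with equality if and only if $K$ is an ellipsoid.
\end{thm}

For integer $q$, the inequality is an instance of the following classical result, which we use both on the line and in $\R^n$.

\begin{prop}[Rogers--Brascamp--Lieb--Luttinger, \cite{Rog57,BLL74}]
\label{p:bll}
Let $A_1,\dots,A_N\subset\R^k$ have finite volume and let $b_{li}\in\R$. Then
\[
\int_{(\R^k)^j}\prod_{l=1}^N\chi_{A_l}\Big(\sum_{i=1}^jb_{li}y_i\Big)\dlat y\leq\int_{(\R^k)^j}\prod_{l=1}^N\chi_{A_l^*}\Big(\sum_{i=1}^jb_{li}y_i\Big)\dlat y.
\]
\end{prop}

A non-integer power cannot be expanded into such products. We show instead that it can be bounded above by them, with no loss for symmetric configurations. To state the result, fix linear functionals $\ell_1,\dots,\ell_d$ that span the dual of $\R^m$. For $c\in\R^d$ and $h\in[0,\infty)^d$, consider the intersection of slabs
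\[
P(c,h)=\{a\in\R^m:|\ell_e(a)-c_e|\leq h_e\text{ for }e=1,\dots,d\}.
\]
Given a finite, compactly supported Borel measure $\mu$ on $\R^d\times[0,\infty)^d$, put
\[
V_\mu(a)=\int\chi_{P(c,h)}(a)\dlat\mu(c,h),\qquad V^0_\mu(a)=\int\chi_{P(o,h)}(a)\dlat\mu(c,h).
\]
We say that a continuous function $\Psi$ on a box $\prod_{k=1}^\kappa[0,b_k)$, $0<b_k\leq\infty$, is \textit{$d$-monotone} if $\Psi(o)=0$, $\Psi$ is smooth in the interior of the box, and all its partial derivatives of orders $1,\dots,d+1$ are nonnegative there.

\begin{thm}
\label{t:slab}
Let $\Psi$ be $d$-monotone on $\prod_{k=1}^\kappa[0,b_k)$, and let $\mu_1,\dots,\mu_\kappa$ be measures as above, with $\mu_k$ of total mass less than $b_k$. Then
\[
\int_{\R^m}\Psi(V_{\mu_1},\dots,V_{\mu_\kappa})\dlat a\leq\int_{\R^m}\Psi(V^0_{\mu_1},\dots,V^0_{\mu_\kappa})\dlat a.
\]
\end{thm}

When $d=m=1$ this is a form of Lorentz's rearrangement inequality \cite{Lor53}; see A. Burchard and H. Hajaiej \cite{BH06} for related nonlinear versions of the Hardy--Littlewood and Riesz inequalities.

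Our main application concerns radial mean bodies. For $m=1$ they are due to R. Gardner and G. Zhang \cite{GZ98}. Their higher-order versions $R_p^mK\subset\R^{nm}$, $p>-1$, were defined by J. Haddad, D. Langharst, E. Putterman, M. Roysdon and D. Ye \cite{HLPRY25}; they are the Ball bodies of $g_K$ (see Definition~\ref{d:rmb}). They are convex by K. Ball's theorem \cite{Ball88} for $p\geq0$, and by a recent theorem of D. Langharst \cite{Lan26} for $-1<p<0$. They tend to $D^mK$ as $p\to\infty$ and, after rescaling, to the higher-order polar projection body $\Pi^{\circ,m}K$ as $p\to-1$.

The ratio $\vol_{nm}(R^m_pK)/\vol_n(K)^m$ is an affine invariant. It equals $1$ at $p=nm$, and for $p<nm$ it is minimized by simplices \cite{GZ98,HLPRY25}. The isoperimetric problem asks for the opposite extreme.

\begin{ques}
\label{q:main}
Let $-1<p<nm$. Do ellipsoids maximize $\vol_{nm}(R^m_pK)$ among convex bodies $K\subset\R^n$ of given volume?
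\end{ques}

For $m=1$, J. Haddad and M. Ludwig \cite{HL1,HL2} showed that they do. For general $m$, the limiting case $p=-1$ is the higher-order Petty projection inequality of \cite{HLPRY25}. We are not aware of an earlier answer for any $m\geq2$ and $p>-1$. The proofs in \cite{HL1,HL2} replace $K$ and its radial mean body by balls simultaneously. This step has no counterpart for $m\geq2$, where the radial mean bodies of a ball are no longer balls. Theorem~\ref{t:slab} allows us to symmetrize $K$ alone.

\begin{thm}
\label{t:main}
Let $K\subset\R^n$ be a convex body and $-1<p<nm$. Suppose that $p\leq\frac{2n}{m+1}$, or that $\frac{nm}p$ is an integer. Then
\[
\vol_{nm}(R^m_pK)\leq\vol_{nm}(R^m_pK^*),
\]
with equality if and only if $K$ is an ellipsoid.
\end{thm}

For $p<0$ this is a special case of a functional inequality. Fix $0<s<1$ and $\gamma\geq1$. Let $f:\R^n\to[0,\infty)$ be measurable with $\vol_n(\{f>t\})<\infty$ for all $t>0$, and let $f^*$ be its symmetric decreasing rearrangement. For $x\in\R^{nm}$, define
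\[
\En_f(x)=\int_0^\infty r^{-s\gamma-1}\int_{\R^n}\Big(f(y)-\min_{1\leq i\leq m}f(y-rx_i)\Big)_+^\gamma\dlat y\dlat r\in[0,\infty].
\]

\begin{thm}
\label{t:polya}
For every such $f$,
\[
\vol_{nm}(\{\En_f\leq1\})\leq\vol_{nm}(\{\En_{f^*}\leq1\}).
\]
If $\gamma=1$ and $f=\chi_E$ with $0<\vol_n(E)<\infty$, then equality holds if and only if $E$ is an ellipsoid up to a null set.
\end{thm}

The case $m=1$ is the affine fractional P\'olya--Szeg\H{o} principle of \cite{HL1,HL3}, and the higher-order principle for gradients is in \cite{LRZ25}. Two devices in our proofs have precedents. Expanding an exponential in order to apply Proposition~\ref{p:bll} goes back to work of J. Luttinger \cite{Lut73}. Expanding integer powers of a radial function was used for dual centroid bodies in \cite{APPS}.

For $m\geq2$, Theorem~\ref{t:main} does not answer Question~\ref{q:main} completely: the exponents $p\in(\frac{2n}{m+1},nm)$ for which $\frac{nm}p$ is not an integer remain. Nor do we prove the reverse inequality for $p>nm$, whose limit as $p\to\infty$ would be Schneider's conjecture.

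Section~\ref{sec:prelim} collects the facts we need about covariograms and symmetrization. Theorem~\ref{t:slab} is proved in Section~\ref{sec:slab} and Theorem~\ref{t:cov} in Section~\ref{sec:cov}. Section~\ref{sec:main} contains the proofs of Theorems~\ref{t:main} and~\ref{t:polya}, followed by some consequences.

\section{Preliminaries on higher-order covariograms}
\label{sec:prelim}
We write $\|\cdot\|_L$ for the Minkowski functional of a star body $L$.

\begin{defn}
\label{d:rmb}
Let $K\subset\R^n$ be a convex body and $\bar g_K=g_K/\vol_n(K)$. The $m$th-order radial $p$th mean body of $K$ is determined, for $x\neq o$, by
\[
\|x\|_{R^m_pK}=\begin{cases}
\left(|p|\int_0^\infty(1-\bar g_K(rx))r^{p-1}\dlat r\right)^{-1/p},&-1<p<0,\\[1mm]
\exp\left(-\int_0^\infty\big(\bar g_K(rx)-\chi_{(0,1)}(r)\big)r^{-1}\dlat r\right),&p=0,\\[1mm]
\left(p\int_0^\infty\bar g_K(rx)r^{p-1}\dlat r\right)^{-1/p},&p>0.
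\end{cases}
\]
\end{defn}

\begin{prop}[\cite{Ball88,Lan26}]
\label{p:convex}
For every $p>-1$, the set $R^m_pK$ is a convex body with the origin in its interior. For $x\neq o$, the number $\|x\|_{R^m_pK}^{-1}$ is the $p$th mean of $r$ with respect to the probability measure $\mathrm{d}(-\bar g_K(rx))$. In particular, it decreases to $\|x\|^{-1}_{R^m_0K}$ as $p\to0^+$.
\end{prop}

Translating $K$ does not change $g_K$, and $g_{TK}(Tx_1,\dots,Tx_m)=g_K(x)$ if $T$ is linear with $|\det T|=1$. Hence ellipsoids give equality in Theorems~\ref{t:cov}, \ref{t:main} and~\ref{t:polya}. Since $g_K$ is log-concave and positive near the origin, it is Lipschitz there. Thus, for some $C_K>0$,
\begin{equation}
\label{eq:lip}
0\leq1-\bar g_K(x)\leq C_K|x|,\qquad x\in\R^{nm}.
\end{equation}

We next fix notation for Steiner symmetrization. Given a direction, choose coordinates $\R^n=\R^{n-1}\times\R$ in which it is vertical, and write
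\[
K=\{(u,t):u\in K',\ |t-c(u)|\leq w(u)\},
\]
where $K'$ is the projection of $K$ onto $\R^{n-1}$. On the interior of $K'$, the functions $c$ and $w$ are continuous and $w>0$. The Steiner symmetral $SK$ is obtained by replacing $c$ with $0$; it is a convex body of the same volume. We use two classical facts (see \cite[Chapter 10]{Sch14}).

\begin{prop}
\label{p:steiner}
Let $K\subset\R^n$ be a convex body.
\begin{enumerate}
\item[(i)] Some sequence of iterated Steiner symmetrals of $K$ converges to $K^*$ in the Hausdorff metric.
\item[(ii)] If the midpoint function $c$ is affine for every direction, then $K$ is an ellipsoid.
\end{enumerate}
\end{prop}

In the same coordinates we write $x_i=(z_i,a_i)$, with $z_0=o$ and $a_0=0$. Thus $x=(z,a)$, where $z\in\R^{(n-1)m}$ and $a\in\R^m$. If $L\subset\R^{nm}$ is a convex body with the origin in its interior, the substitution $x=t(z,a)$, with $t>0$ and $|z|=1$, gives
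\begin{equation}
\label{eq:fiber_volume}
\vol_{nm}(L)=\frac1{nm}\int_{\s^{(n-1)m-1}}\int_{\R^m}\|(z,a)\|_L^{-nm}\dlat a\dlat z.
\end{equation}
The inner integral is homogeneous in $z$, and it is finite for every $z\neq o$ because $nm>m$.

For non-convex sets, the equality cases will come from the following lemma. It rests on A. Burchard's theorem \cite{Bur96}: if $A,B,C\subset\R^n$ give equality in the Riesz inequality $\int_C\chi_A*\chi_B\leq\int_{C^*}\chi_{A^*}*\chi_{B^*}$, and the radii of $A^*,B^*,C^*$ satisfy the strict triangle inequalities, then $A,B,C$ are ellipsoids up to null sets.

\begin{lem}
\label{l:burchard}
Let $0<\vol_n(E)<\infty$. If $\int g_E^2=\int g_{E^*}^2$, then $E$ is an ellipsoid up to a null set.
\end{lem}
\begin{proof}
Let $\varphi_E=\chi_E*\chi_{-E}$. Integrating first in $x_1,\dots,x_m$, we find
\begin{align*}
\int_{\R^{nm}}g_E^2&=\int_E\int_E\varphi_E(y-y')^m\dlat y\dlat y'=\int_{\R^n}\varphi_E^{m+1}\\
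&=m(m+1)\int_0^{\vol_n(E)}t^{m-1}\int_{\R^n}(\varphi_E(y)-t)_+\dlat y\dlat t.
\end{align*}
For $0<t<\vol_n(E)$, the set $C_t=\{\varphi_E>t\}$ is open, non-empty and of finite volume. By the Riesz inequality,
\[
\int_{\R^n}(\varphi_E-t)_+=\int_{C_t}(\varphi_E-t)\leq\int_{C_t^*}(\varphi_{E^*}-t)\leq\int_{\R^n}(\varphi_{E^*}-t)_+.
\]
The hypothesis forces equality throughout for almost every $t$; fix such a $t$. The last equality gives $\varphi_{E^*}\geq t$ on $C_t^*$, so the radius of $C_t^*$ is less than twice that of $E^*$. Burchard's theorem now applies to $E$, $-E$ and $C_t$.
\end{proof}

\section{An integral inequality for slabs}
\label{sec:slab}
We now prove Theorem~\ref{t:slab}. For a function $G$ of variables $\xi_j\in\{0,1\}$, let $\Delta_jG$ be its value at $\xi_j=1$ minus its value at $\xi_j=0$. A \textit{mixed difference of order $k$} is obtained by applying $k$ of these operators with distinct indices. We start from the greedy bound for supermodular functions (compare \cite{Edm70}). Let $\mathbf 1_j\in\{0,1\}^N$ consist of $j$ ones followed by zeros.

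\begin{lem}
\label{l:greedy}
Suppose that $G:\{0,1\}^N\to\R$ vanishes at the origin and has nonnegative mixed differences of order two. Then
\[
G(\xi)\leq\sum_{j=1}^N\xi_j\,\Delta_jG(\mathbf 1_{j-1}),
\]
with equality if $\xi$ is one of $\mathbf 1_0,\dots,\mathbf 1_N$.
\end{lem}
\begin{proof}
Telescoping gives $G(\xi)=\sum_j\xi_j\,\Delta_jG(\xi_1,\dots,\xi_{j-1},0,\dots,0)$. By hypothesis, $\Delta_jG$ is nondecreasing in each variable. Both claims follow.
\end{proof}

We distinguish two cases.

{\bf Case 1.} Suppose that the measures are finitely supported. Let $(c^j,h^j)$, $j=1,\dots,N$, be the atoms of $\mu_1+\dots+\mu_\kappa$, and let $v_j\in[0,\infty)^\kappa$ list the masses that $\mu_1,\dots,\mu_\kappa$ give to the $j$th atom. For a $d\times N$ array $\xi=(\xi_{ej})$ with entries in $[0,1]$, define
\[
F(\xi)=\Psi\Big(\sum_{j=1}^Nv_j\prod_{e=1}^d\xi_{ej}\Big).
\]
Note that $F(\xi)=0$ whenever a row of $\xi$ vanishes.

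We claim that, on arrays of zeros and ones, the mixed differences of $F$ of orders $1,\dots,d+1$ are nonnegative. To see this, replace $\Psi(y)$ with $\Psi(y_1+\varepsilon,\dots,y_\kappa+\varepsilon)$ for a small $\varepsilon>0$, so that $F$ becomes smooth on $[0,1]^{d\times N}$. The argument of $\Psi$ is a polynomial in $\xi$ with nonnegative coefficients. By the chain rule, every partial derivative of $F$ of order $1,\dots,d+1$ is a sum of products of nonnegative factors. A mixed difference is an integral of the corresponding mixed derivative, and letting $\varepsilon\to0$ proves the claim.

From now on, $\xi$ has entries in $\{0,1\}$. In row $e$, order the indices $j$ so that the widths $h_e^j$ are nonincreasing; the order may depend on $e$. Call the row \textit{sorted} if, in this order, its ones precede its zeros. We show by induction on $t=0,\dots,d$ that
\begin{equation}
\label{eq:induction}
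F(\xi)\leq\sum_{j_1,\dots,j_t}\xi_{1j_1}\cdots\xi_{tj_t}\,F_{j_1\dots j_t}(\xi),
\end{equation}
with equality if the first $t$ rows are sorted. Here $F_{j_1\dots j_t}$ is the mixed difference $\Delta_{1j_1}\cdots\Delta_{tj_t}F$, with the first $t$ rows frozen at values that do not depend on $\xi$.

For $t=0$ there is nothing to prove. If $t<d$, then $F_{j_1\dots j_t}$ vanishes when row $t+1$ does. Its mixed differences of order two in that row are mixed differences of $F$ of order $t+2\leq d+1$, hence nonnegative. We may therefore apply Lemma~\ref{l:greedy} in row $t+1$, with the later rows held fixed. This gives \eqref{eq:induction} for $t+1$, together with the statement about equality.

For $t=d$ the coefficients in \eqref{eq:induction} are constants $\lambda_{j_1\dots j_d}$. They are nonnegative, being mixed differences of order $d$. Now let $I_e^j=[c_e^j-h_e^j,c_e^j+h_e^j]$ and take $\xi_{ej}=\chi_{I_e^j}(\ell_e(a))$. We obtain, for all $a\in\R^m$,
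\begin{equation}
\label{eq:majorant}
\Psi(V_{\mu_1}(a),\dots,V_{\mu_\kappa}(a))\leq\sum_{j_1,\dots,j_d}\lambda_{j_1\dots j_d}\prod_{e=1}^d\chi_{I_e^{j_e}}(\ell_e(a)).
\end{equation}
For each $e$, the centered intervals $(I_e^j)^*=[-h_e^j,h_e^j]$ are nested. So the array $\xi_{ej}=\chi_{(I_e^j)^*}(\ell_e(a))$ has all its rows sorted, and
\begin{equation}
\label{eq:centered}
\Psi(V^0_{\mu_1}(a),\dots,V^0_{\mu_\kappa}(a))=\sum_{j_1,\dots,j_d}\lambda_{j_1\dots j_d}\prod_{e=1}^d\chi_{(I_e^{j_e})^*}(\ell_e(a)).
\end{equation}
Integrate \eqref{eq:majorant} and \eqref{eq:centered} over $\R^m$, and compare them term by term using Proposition~\ref{p:bll} on the line. This settles Case 1.

{\bf Case 2.} For general measures, replace each non-zero $\mu_k$ with the empirical measure of $N$ independent samples from its normalization, scaled to have the same total mass as $\mu_k$. Case 1 applies to every outcome, and we take expectations. For each fixed $a$, the law of large numbers shows that the empirical versions of $V_{\mu_k}(a)$ and $V_{\mu_k}^0(a)$ converge almost surely to these values as $N\to\infty$. The integrands are uniformly bounded and vanish outside a fixed bounded subset of $\R^m$. Dominated convergence completes the proof. \hfill\qedsymbol

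\section{Symmetrization of covariograms}
\label{sec:cov}
From here on, $d=\binom{m+1}2$. The proof of Theorem~\ref{t:cov} has two steps.

\medskip
\noindent{\bf Step 1: The Inequality on Fibers.} For a Borel measure $\nu$ on $(0,\infty)$, set
\[
M_{K,\nu}(x)=\int g_K(rx)\dlat\nu(r).
\]

\begin{prop}
\label{p:fiber}
Let $K\subset\R^n$ be a convex body and $SK$ a Steiner symmetral of $K$. Let $\nu_1,\dots,\nu_\kappa$ be finite measures with compact support in $(0,\infty)$. Let $\Psi$ be $d$-monotone on $\prod_k[0,b_k)$, where $b_k>\vol_n(K)\,\nu_k((0,\infty))$. Write $\mathbf M_K=(M_{K,\nu_1},\dots,M_{K,\nu_\kappa})$. Then, for every $z\in\R^{(n-1)m}$,
\[
\Def_z[\Psi]:=\int_{\R^m}\Psi(\mathbf M_{SK}(z,a))\dlat a-\int_{\R^m}\Psi(\mathbf M_K(z,a))\dlat a\geq0.
\]
\end{prop}
\begin{proof}
Fix $r>0$ and $u\in U_r=\bigcap_{i=0}^m(K'+rz_i)$, and put $c_i=c(u-rz_i)$ and $w_i=w(u-rz_i)$. The vertical line over $u$ meets $K+rx_i$ in the interval with center $c_i+ra_i$ and half-length $w_i$. The intersection of these $m+1$ intervals has length
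\[
\Big(\min_{0\leq i\leq j\leq m}\big(w_i+w_j-|c_i-c_j+r(a_i-a_j)|\big)\Big)_+.
\]
Writing this number as an integral over its levels $\tau$, we get
\[
g_K(rx)=\int_{U_r}\int_0^{2\min_iw_i}\prod_{i<j}\chi\left\{\left|a_i-a_j-\frac{c_j-c_i}r\right|\leq\frac{w_i+w_j-\tau}r\right\}\dlat\tau\dlat u.
\]
Consider the $d$ functionals $\ell_{ij}(a)=a_i-a_j$, $0\leq i<j\leq m$; they span because $a_0=0$. Let $\mu_k$ be the image of $\mathrm d\tau\dlat u\dlat\nu_k(r)$ under the map
\[
(\tau,u,r)\longmapsto\left(\Big(\frac{c_j-c_i}r\Big)_{i<j},\Big(\frac{w_i+w_j-\tau}r\Big)_{i<j}\right).
\]
This measure has compact support, its mass is at most $\vol_n(K)\,\nu_k((0,\infty))$, and $M_{K,\nu_k}(z,\cdot)=V_{\mu_k}$. Passing to $SK$ replaces each $c_i$ with $0$ and changes nothing else. Hence $M_{SK,\nu_k}(z,\cdot)=V^0_{\mu_k}$, and Theorem~\ref{t:slab} applies.
\end{proof}

The deficit $\Def_z$ is linear in $\Psi$. Consequently,
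\begin{equation}
\label{eq:compare}
\Def_z[\Psi]\geq\Def_z[\Theta]\geq0\qquad\text{if $\Theta$ and $\Psi-\Theta$ are $d$-monotone.}
\end{equation}
This lets us transfer equality from one integrand to another.

\medskip
\noindent{\bf Step 2: The Case of Equality.} We first treat integer powers.

\begin{lem}
\label{l:rigid}
Let $N\geq2$ be an integer. If $\int g_K^N=\int g_{SK}^N$, then the midpoint function $c$ is affine.
\end{lem}
\begin{proof}
The integral of $g_K^N$ is the volume of the set of $(x_1,\dots,x_m,y_1,\dots,y_N)$ such that $y_l-x_i\in K$ for $0\leq i\leq m$ and $1\leq l\leq N$. Write $y_l=(u_l,t_l)$, and suppose that all the points $u_l-z_i$ are interior to $K'$. The fiber over $(z,u)$ is the polytope
\[
P=\{(a,t)\in\R^{m+N}:|t_l-a_i-c_{il}|\leq w_{il}\text{ for all }i,l\},
\]
where $c_{il}=c(u_l-z_i)$ and $w_{il}=w(u_l-z_i)$. The corresponding fiber $P^0$ for $SK$ has $c_{il}=0$, and it contains $\frac12(P-P)$. By the Brunn--Minkowski inequality, $\vol(P)\leq\vol(P^0)$. Both volumes are continuous in $(z,u)$, so the hypothesis makes them equal for all such $(z,u)$. As $\vol(P^0)>0$, the equality case of the Brunn--Minkowski inequality shows that $P=P^0+(\alpha,\beta)$ for some $\alpha\in\R^m$ and $\beta\in\R^N$. Put $\alpha_0=0$.

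Now suppose that the points $u_l-z_i$ are so close to one interior point of $K'$ that $\max w_{il}\leq2\min w_{il}$. Then each functional $t_l-a_i$ attains the values $\pm w_{il}$ on $P^0$. Indeed, take $t_l=-a_i=\pm w_{il}/2$ and all other coordinates zero, and then subtract $a_0$ from every coordinate. The range of $t_l-a_i$ on $P$ is therefore the interval with center $\beta_l-\alpha_i$ and half-length $w_{il}$. It lies in $[c_{il}-w_{il},c_{il}+w_{il}]$, so $c_{il}=\beta_l-\alpha_i$. In particular, $c_{01}+c_{12}=c_{02}+c_{11}$.

Choose $u_2=u_1+v$ and $z_1=v$ with $v$ small, the remaining $u_l$ equal to $u_1$, and the remaining $z_i$ equal to $o$. This gives $2c(u_1)=c(u_1+v)+c(u_1-v)$, locally uniformly in $u_1$. By continuity, $c$ is affine on the interior of $K'$. The upper and lower boundary functions of $K$ are continuous along segments in $K'$, so $c$ is affine on all of $K'$.
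\end{proof}

\begin{prop}
\label{p:power}
Let $q$ be admissible. Then $\int g_K^q\leq\int g_{SK}^q$ for every Steiner symmetral $SK$. If equality holds for every direction, then $K$ is an ellipsoid.
\end{prop}
\begin{proof}
For $1\leq k\leq d+1$, the number $(q)_k=q(q-1)\cdots(q-k+1)$ is nonnegative, so $y^q$ is $d$-monotone. The inequality follows by integrating Proposition~\ref{p:fiber} over $z$, with $\nu_1$ the unit mass at $r=1$.

Suppose that equality holds, and let $N=\lceil q\rceil\geq2$. If $q$ is not an integer, then $q>d$ and $(q)_k>0$ for $1\leq k\leq d+1$. Hence $y^q-\delta y^N$ is $d$-monotone on $[0,2\vol_n(K))$ for small $\delta>0$. By \eqref{eq:compare}, $\int g_K^N=\int g_{SK}^N$. If $q$ is an integer, this is the assumption itself. Lemma~\ref{l:rigid} and Proposition~\ref{p:steiner}(ii) finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cov}]
Let $K_l\to K^*$ be as in Proposition~\ref{p:steiner}(i). The functions $g_{K_l}$ have uniformly bounded supports, and $|g_{K_l}-g_{K^*}|\leq(m+1)\vol_n(K_l\triangle K^*)$. Therefore
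\[
\int g_K^q\leq\int g_{K_l}^q\longrightarrow\int g_{K^*}^q.
\]
Applying this to $SK$ as well, we have $\int g_K^q\leq\int g_{SK}^q\leq\int g_{K^*}^q$ for every direction. If the outer terms agree, $K$ is an ellipsoid by Proposition~\ref{p:power}.
\end{proof}

\section{Radial mean bodies and applications}
\label{sec:main}
We begin with the functional inequality, which takes care of negative $p$.

\begin{proof}[Proof of Theorem~\ref{t:polya}]
Since $\En_f$ is positively homogeneous of degree $s\gamma$,
\begin{equation}
\label{eq:laplace}
\int_{\R^{nm}}e^{-\En_f(x)}\dlat x=\Gamma\Big(1+\frac{nm}{s\gamma}\Big)\vol_{nm}(\{\En_f\leq1\}).
\end{equation}
Let $\sigma$ be the measure on $\{(t,t'):0<t'\leq t\}$ with density $\gamma(\gamma-1)(t-t')^{\gamma-2}$ if $\gamma>1$, and the measure $\mathrm dt$ on the diagonal if $\gamma=1$. For $\alpha,\beta\geq0$ we have $(\alpha-\beta)_+^\gamma=\sigma(\{t<\alpha,\ t'\geq\beta\})$. Let $\Omega$ be the set of triples $\omega=(r,t,t')$, with the measure $\mathrm d\mu=r^{-s\gamma-1}\dlat r\dlat\sigma$. Setting $E_t=\{f>t\}$, we obtain
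\[
\En_f(x)=\int_\Omega\big(\vol_n(E_t)-G_\omega(x)\big)\dlat\mu,\qquad G_\omega(x)=\vol_n\Big(E_t\cap\bigcap_{i=1}^m(E_{t'}+rx_i)\Big).
\]
The integrand is nonnegative. For a Borel set $A\subset\Omega$, let $\En_f^A$ be the same integral over $A$, and let $G_\omega^*$ be the analogue of $G_\omega$ for $f^*$. We claim that, for all $N\geq0$ and $\omega_1,\dots,\omega_N\in\Omega$,
\begin{equation}
\label{eq:claim}
\int_{\R^{nm}}e^{-\En_f^A}\prod_{l=1}^NG_{\omega_l}\dlat x\leq\int_{\R^{nm}}e^{-\En_{f^*}^A}\prod_{l=1}^NG^*_{\omega_l}\dlat x.
\end{equation}

By monotone convergence, it suffices to prove this with both integrals restricted to $B^m$, where $B\subset\R^n$ is a centered ball. By dominated convergence on $B^m$, we may then assume that $r,t,t'$ stay in a compact subset of $(0,\infty)$ on $A$. In that case $C=\int_A\vol_n(E_t)\dlat\mu$ is finite and is the same for $f$ and $f^*$, and
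\[
e^{-\En_f^A(x)}=e^{-C}\sum_{j=0}^\infty\frac1{j!}\Big(\int_AG_\omega(x)\dlat\mu\Big)^j.
\]
By Tonelli's theorem, it remains to compare the integrals over $B^m$ of finite products of the $G_\omega$. Such an integral has the form
\[
\iint\prod_{i=1}^m\chi_B(x_i)\prod_l\Big(\chi_{E_{t_l}}(y_l)\prod_{i=1}^m\chi_{E_{t_l'}}(y_l-r_lx_i)\Big)\dlat y\dlat x,
\]
and Proposition~\ref{p:bll} in $\R^n$ applies to it. This proves \eqref{eq:claim}. Taking $A=\Omega$ and $N=0$, and using \eqref{eq:laplace}, gives the inequality of the theorem.

Now let $\gamma=1$ and $f=\chi_E$, so that
\begin{equation}
\label{eq:energy}
\En_{\chi_E}(x)=\int_0^\infty\big(\vol_n(E)-g_E(rx)\big)r^{-s-1}\dlat r,
\end{equation}
and suppose that equality holds. By Proposition~\ref{p:convex}, the function $\En_{\chi_{E^*}}$ is finite, and so is the common value of \eqref{eq:laplace}. Fix $0<\eta<1<\beta$. Let $\nu_1$ and $\nu_2$ be the restrictions of $r^{-s-1}\dlat r$ to $[1,\beta]$ and to $[\eta,\infty)\setminus[1,\beta]$, and let $\En_E^\eta$ be the part of \eqref{eq:energy} with $r<\eta$. Then
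\[
e^{-\En_{\chi_E}}=e^{-\vol_n(E)\eta^{-s}/s}\sum_{j,k\geq0}\frac1{j!\,k!}\,e^{-\En^\eta_E}M_{E,\nu_1}^jM_{E,\nu_2}^k.
\]
By \eqref{eq:claim}, the integral of each term is at most its counterpart for $E^*$. The two sums are finite and equal, so they agree term by term. The term $(j,k)=(2,0)$ yields
\[
\int M_{E,\nu_1}^2\geq\int e^{-\En_E^\eta}M_{E,\nu_1}^2=\int e^{-\En_{E^*}^\eta}M_{E^*,\nu_1}^2\longrightarrow\int M_{E^*,\nu_1}^2\qquad(\eta\to0).
\]
Divide by $\nu_1([1,\beta])^2$ and let $\beta\to1$. Since dilations act continuously on $L^2(\R^{nm})$, we obtain $\int g_E^2\geq\int g_{E^*}^2$. The opposite inequality holds by Proposition~\ref{p:bll}, and Lemma~\ref{l:burchard} shows that $E$ is an ellipsoid up to a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We treat the three signs of $p$ separately.

{\bf Case 1: $p<0$.} Put $s=-p$ and $\gamma=1$. By \eqref{eq:energy},
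\[
\|x\|_{R^m_pK}^s=\frac{s}{\vol_n(K)}\,\En_{\chi_K}(x).
\]
The assertion is thus contained in Theorem~\ref{t:polya}.

{\bf Case 2: $p>0$.} The hypotheses say precisely that $q=nm/p$ is admissible. Fix a direction, a point $z\neq o$, and numbers $\beta>1$ and $\theta\geq1$. Set
\[
\Psi_\theta(y_1,y_2)=(\theta y_1+y_2)^q,\qquad\delta=\theta^{-(q+d+1)}.
\]
A partial derivative of $\Psi_\theta$ of order $k\leq d+1$, with $k_1$ derivatives in $y_1$, equals $(q)_k\theta^{k_1}(\theta y_1+y_2)^{q-k}$. Since $y_1+y_2\leq\theta y_1+y_2\leq\theta(y_1+y_2)$, both $\Psi_\theta$ and $\Psi_1-\delta\Psi_\theta$ are $d$-monotone.

Let $\nu_1$ and $\nu_2$ be the restrictions of $r^{p-1}\dlat r$ to $[1,\beta]$ and to $[\varepsilon,1/\varepsilon]\setminus[1,\beta]$. By \eqref{eq:compare},
\begin{equation}
\label{eq:theta}
\Def_z[\Psi_1]\geq\delta\,\Def_z[\Psi_\theta]\geq0.
\end{equation}
As $\varepsilon\to0$, the sum $M_{K,\nu_1}+M_{K,\nu_2}$ increases to $p^{-1}\vol_n(K)\|\cdot\|_{R^m_pK}^{-p}$, whose $q$th power is integrable over the fiber. The same holds for $SK$. By monotone convergence, \eqref{eq:theta} remains true, with all integrals finite, when $\nu_2$ is the restriction to the whole complement of $[1,\beta]$. We use this $\nu_2$ from now on. Then $\Def_z[\Psi_1]$ is a positive constant times
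\begin{equation}
\label{eq:gap}
\int_{\R^m}\Big(\|(z,a)\|_{R^m_p(SK)}^{-nm}-\|(z,a)\|_{R^m_pK}^{-nm}\Big)\dlat a.
\end{equation}
So \eqref{eq:fiber_volume} gives
\begin{equation}
\label{eq:monotone}
\vol_{nm}(R^m_pK)\leq\vol_{nm}(R^m_p(SK)).
\end{equation}
Let $K_l\to K^*$ be as in Proposition~\ref{p:steiner}(i). Given $\lambda>1$, we have $K_l\subset\lambda K^*$ for large $l$, and therefore $R^m_pK_l\subset\lambda^{(n+p)/p}R^m_pK^*$. Together with \eqref{eq:monotone}, this proves the inequality.

Suppose that equality holds for $K$. Since $SK$ also satisfies the inequality, there is equality in \eqref{eq:monotone} for every direction. By homogeneity, \eqref{eq:gap} vanishes for almost every $z\in\R^{(n-1)m}$. For such $z$, \eqref{eq:theta} gives $\Def_z[\Psi_\theta]=0$ for all $\theta$ and $\beta$. Dividing by $\theta^q$ and letting $\theta\to\infty$, we obtain by dominated convergence
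\[
\int_{\R^m}M_{K,\nu_1}(z,a)^q\dlat a=\int_{\R^m}M_{SK,\nu_1}(z,a)^q\dlat a.
\]
Divide by $\nu_1([1,\beta])^q$, let $\beta\to1$, and integrate over $z$. The result is $\int g_K^q=\int g_{SK}^q$. By Proposition~\ref{p:power}, $K$ is an ellipsoid.

{\bf Case 3: $p=0$.} The inequality follows from Case 2 and Proposition~\ref{p:convex} on letting $p\to0^+$. For the equality case we return to the fibers. Fix a direction, a point $z\neq o$, and $0<\varepsilon<\eta<1<\beta$. Choose $T>\beta$ so large that $g_K(rx)=g_{SK}(rx)=0$ for all $r>T$ and all $x=(z,a)$. Let $\nu_1,\nu_2,\nu_3$ be the restrictions of $\frac{nm}{\vol_n(K)}\frac{\mathrm dr}r$ to
\[
[1,\beta],\qquad[\varepsilon,\eta],\qquad(\eta,T]\setminus[1,\beta].
\]
Consider $\Psi=e^{y_1+y_2+y_3}-1$ and $\Theta=\frac12y_1^2e^{y_2}$. Both $\Theta$ and $\Psi-\Theta$ have nonnegative Taylor coefficients, so \eqref{eq:compare} applies. Define
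\[
W_{K,\eta}(x)=\exp\Big(-nm\int_0^\eta\big(1-\bar g_K(rx)\big)\frac{\mathrm dr}r\Big).
\]
By \eqref{eq:lip}, $e^{-nmC_K\eta|x|}\leq W_{K,\eta}(x)\leq1$. On the fiber, Definition~\ref{d:rmb} gives
\[
\varepsilon^{nm}\Psi(\mathbf M_K)=\frac{\|\cdot\|_{R^m_0K}^{-nm}}{W_{K,\varepsilon}}-\varepsilon^{nm},\qquad
\varepsilon^{nm}\Theta(\mathbf M_K)=\frac{\eta^{nm}}2M_{K,\nu_1}^2\frac{W_{K,\eta}}{W_{K,\varepsilon}}.
\]
The first function vanishes unless $\varepsilon x\in D^mK$, and on that set $W_{K,\varepsilon}$ is bounded below independently of $\varepsilon$. Since $0\leq\Theta\leq\Psi$, both functions are dominated by a multiple of $\|\cdot\|_{R^m_0K}^{-nm}$. The same is true for $SK$. We multiply \eqref{eq:compare} by $\varepsilon^{nm}$ and let $\varepsilon\to0$. It follows that \eqref{eq:gap}, with $p=0$, is at least
\begin{equation}
\label{eq:zero}
\frac{\eta^{nm}}2\int_{\R^m}\big(M_{SK,\nu_1}^2W_{SK,\eta}-M_{K,\nu_1}^2W_{K,\eta}\big)\dlat a\geq0.
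\end{equation}
In particular, \eqref{eq:monotone} holds for $p=0$.

If $K$ gives equality in the theorem, then, as in Case 2, \eqref{eq:gap} vanishes for almost every $z$. So does the integral in \eqref{eq:zero}, for all $\eta$ and $\beta$. Let $\eta\to0$ in this integral, divide by $\nu_1([1,\beta])^2$, let $\beta\to1$, and integrate over $z$. We get $\int g_K^2=\int g_{SK}^2$ for every direction, and Proposition~\ref{p:power} shows that $K$ is an ellipsoid.
\end{proof}

We close with three consequences.

\medskip
\noindent{\bf The Sobolev Setting.} Take $\gamma=1$ and define the $m$th-order affine fractional energy
\[
\mathcal P_s(f)=\vol_{nm}(\{\En_f\leq1\})^{-\frac s{nm}}=\Big(\frac1{nm}\int_{\s^{nm-1}}\En_f(\theta)^{-\frac{nm}s}\dlat\theta\Big)^{-\frac s{nm}}.
\]
The next statement extends the affine fractional Sobolev inequality of \cite{HL1} to every order. Here $B_2^n$ is the Euclidean unit ball.

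\begin{cor}
Let $0<s<1$ and let $f\in L^{n/(n-s)}(\R^n)$ be nonnegative and non-zero. Then
\[
\mathcal P_s(f)\geq\frac{\mathcal P_s(\chi_{B_2^n})}{\vol_n(B_2^n)^{\frac{n-s}n}}\,\|f\|_{\frac n{n-s}},
\]
with equality if and only if $f$ is almost everywhere a multiple of the indicator function of an ellipsoid.
\end{cor}
\begin{proof}
Denote the constant by $C$ and let $E_t=\{f>t\}$. We have $\En_f=\int_0^\infty\En_{\chi_{E_t}}\dlat t$ and $\En_{\chi_{\lambda E}}=\lambda^{n-s}\En_{\chi_E}$. Apply in turn Minkowski's integral inequality with the negative exponent $-nm/s$, Theorem~\ref{t:polya}, and Minkowski's integral inequality in $L^{n/(n-s)}$:
\[
\mathcal P_s(f)\geq\int_0^\infty\mathcal P_s(\chi_{E_t})\dlat t\geq C\int_0^\infty\|\chi_{E_t}\|_{\frac n{n-s}}\dlat t\geq C\|f\|_{\frac n{n-s}}.
\]
Equality in the last step means that $f$ is a multiple of an indicator function. The rest follows from the equality case of Theorem~\ref{t:polya}.
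\end{proof}

\noindent{\bf The Projection Setting.} By \cite{HLPRY25}, the function $H(x)=-\frac{\partial}{\partial r}\big|_{r=0^+}\bar g_K(rx)$ is the Minkowski functional of $\vol_n(K)\Pi^{\circ,m}K$, and $(1-s)\|x\|_{R^m_{-s}K}^s\to H(x)$ as $s\to1^-$. Log-concavity gives $\bar g_K(rx)\leq e^{-rH(x)}$, and hence
\[
(1-s)\|x\|^s_{R^m_{-s}K}\geq\Gamma(2-s)H(x)^s.
\]
By dominated convergence in polar coordinates,
\[
(1-s)^{-\frac{nm}s}\vol_{nm}(R^m_{-s}K)\longrightarrow\vol_n(K)^{nm}\vol_{nm}(\Pi^{\circ,m}K).
\]
Theorem~\ref{t:main} therefore recovers the higher-order Petty projection inequality $\vol_{nm}(\Pi^{\circ,m}K)\leq\vol_{nm}(\Pi^{\circ,m}K^*)$ of \cite{HLPRY25}.

\medskip
\noindent{\bf The Entropic Setting.} Let $X_0,\dots,X_m$ be independent and uniformly distributed in $K$. The vector $(X_0-X_1,\dots,X_0-X_m)$ has density $\rho=g_K/\vol_n(K)^{m+1}$, and its R\'enyi entropy of order $q$ is $\frac1{1-q}\log\int\rho^q$. By Theorem~\ref{t:cov}, for every admissible $q$, ellipsoids are the only minimizers of this entropy among convex bodies of given volume. The entropy of order $0$ is $\log\vol_{nm}(D^mK)$, so Schneider's conjecture asserts that ellipsoids are also minimizers at $q=0$. The derivatives of $y^q$ alternate in sign when $0<q<1$, which puts that range outside the scope of Theorem~\ref{t:slab}.

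\begin{thebibliography}{99}

\bibitem{APPS} R. Adamczak, G. Paouris, P. Pivovarov and P. Simanjuntak, \textit{From intersection bodies to dual centroid bodies: a stochastic approach to isoperimetry}, arXiv preprint, 2022.

\bibitem{Ball88} K. Ball, \textit{Logarithmically concave functions and sections of convex sets in $\R^n$}, Studia Math., 88 (1988), 69--84.

\bibitem{BLL74} H. J. Brascamp, E. H. Lieb and J. M. Luttinger, \textit{A general rearrangement inequality for multiple integrals}, J. Funct. Anal., 17 (1974), 227--237.

\bibitem{Bur96} A. Burchard, \textit{Cases of equality in the Riesz rearrangement inequality}, Ann. of Math. (2), 143 (1996), 499--527.

\bibitem{BH06} A. Burchard and H. Hajaiej, \textit{Rearrangement inequalities for functionals with monotone integrands}, J. Funct. Anal., 233 (2006), 561--582.

\bibitem{Edm70} J. Edmonds, \textit{Submodular functions, matroids, and certain polyhedra}, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

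\bibitem{GZ98} R. J. Gardner and G. Zhang, \textit{Affine inequalities and radial mean bodies}, Amer. J. Math., 120 (1998), 505--528.

\bibitem{HLPRY25} J. Haddad, D. Langharst, E. Putterman, M. Roysdon and D. Ye, \textit{Affine isoperimetric inequalities for higher-order projection and centroid bodies}, Math. Ann. (2025).

\bibitem{HL3} J. Haddad and M. Ludwig, \textit{Affine fractional $L^p$ Sobolev inequalities}, Math. Ann., 388 (2024), 1091--1115.

\bibitem{HL1} J. Haddad and M. Ludwig, \textit{Affine fractional Sobolev and isoperimetric inequalities}, J. Differential Geom., 129 (2025), 695--724.

\bibitem{HL2} J. Haddad and M. Ludwig, \textit{Affine Hardy--Littlewood--Sobolev inequalities}, J. Eur. Math. Soc.

\bibitem{Lan26} D. Langharst, \textit{Convexity of radial mean bodies via an extension of Ball's bodies}, arXiv:2603.14134, 2026.

\bibitem{LRZ25} D. Langharst, M. Roysdon and Y. Zhao, \textit{On the $m$th-order affine P\'olya--Szeg\H{o} principle}, J. Geom. Anal. (2025).

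\bibitem{Lor53} G. G. Lorentz, \textit{An inequality for rearrangements}, Amer. Math. Monthly, 60 (1953), 176--179.

\bibitem{Lut73} J. M. Luttinger, \textit{Generalized isoperimetric inequalities}, J. Math. Phys., 14 (1973), 586--593.

\bibitem{Rog57} C. A. Rogers, \textit{A single integral inequality}, J. London Math. Soc., 32 (1957), 102--108.

\bibitem{Sch70} R. Schneider, \textit{Eine Verallgemeinerung des Differenzenk\"orpers}, Monatsh. Math., 74 (1970), 258--272.

\bibitem{Sch14} R. Schneider, \textit{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
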